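# The multiplicative structure of the commutant of divided difference operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaetz, Goldin and Knutson described the linear operators on a ring of Schubert classes that commute with all divided differences. For every Cartan matrix and every coefficient ring, we determine which of these operators are derivations, which are automorphisms, and which are isomorphisms between equivariant deformations. In characteristic zero we find the commutant of the derivations, and in finite rank we identify their Lie algebra homology with the dual of a cohomology group of the Weyl group. We also settle the question of Gaetz, Goldin and Knutson about a q-analogue of their exponential automorphism.

## 1. Introduction

### Notation

Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, not necessarily symmetrizable. The set $I$ may be infinite, provided each row has finitely many nonzero entries. Let $W=\langle s_i\rangle$ be the Weyl group and $k$ a commutative ring.

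Let $\mathcal H=\bigoplus_{w\in W}kS_w$ be the ring of Schubert classes, graded by length. The divided difference $\partial_i$ sends $S_w$ to $S_{ws_i}$ if $ws_i<w$, and to $0$ otherwise. The *martial operator* $m_i$ is defined in the same way using $s_iw$. Put
$$\omega_i=S_{s_i},\qquad \alpha_i=\sum_j a_{ji}\omega_j .$$
Let $\varepsilon$ extract the coefficient of $S_e=1$, and let $\mathfrak m=\ker\varepsilon$. A *genus* is a $k$-algebra homomorphism to $k$.

For a linear map $\varphi:\mathcal H\to k$, define
$$\Delta S_w=\sum_{\substack{w=uv\\ \ell(w)=\ell(u)+\ell(v)}}S_u\otimes S_v,\qquad M_\varphi=(\varphi\otimes1)\Delta .$$
Then $\varepsilon M_\varphi=\varphi$. By *the commutant* we mean the algebra of linear operators on $\mathcal H$ commuting with every $\partial_i$.

### Previously known results

The main theorem of Gaetz, Goldin and Knutson [GGK, Theorem 2] says that the commutant is $\{M_\varphi\}$. This statement does not involve the product of $\mathcal H$. The best results I know relating the commutant to the product are the following.

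* In type $A_{\mathbb Z_+}$, the operator $\nabla=\sum i\,m_i$ is a derivation [HPSW]. In type $A_{\mathbb Z}$, Nenashev [Ne] found the derivation $\xi=\sum m_i$, showed that $\nabla$ and $\xi$ span the derivations of the form $\sum c_im_i$, and built bosonic operators of higher degree from them.
* [GGK, Theorem 3] gives a necessary condition for an element of degree $-1$ to be a derivation, in simply laced type.
* [GGK, Theorem 7] shows by computation that the automorphism $e^{a\nabla+b\xi}$ induces a specialization of Klyachko's genus [Kl]. The authors ask why, and report searching without success for an analogue for the q-Klyachko genus of Nadeau and Tewari [NT].
* For $I$ finite and $k$ a field, $\mathcal H$ is free over the subring generated by $\mathcal H_1$, and $\Delta$ makes $\mathcal H/(\mathcal H_1)$ a Hopf algebra (Kac, Peterson, Kitchloo [Ka2, Ki]). In indefinite type its rational Hilbert series is known [ZJ]. Its rational dual is a free algebra when all $a_{ij}a_{ji}\ge4$ (Zhao–Gao [ZG]). In untwisted affine type there is the related affine Fomin–Stanley algebra of Peterson and Lam [La].

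### New results

Let $R\subset\mathcal H$ be the subalgebra generated by the $\alpha_i$, let $J$ be the ideal they generate, and set $\mathcal O=\mathcal H/J$.

For $z\in k^I$, let $\mathcal H^{(z)}$ be the module $\mathcal H$ with the equivariant product, with the simple-root parameters specialized to $-z_i$ (see §2). Thus $\mathcal H^{(0)}=\mathcal H$.

**Theorem A.** *For every $A$, $k$ and $\varphi$:*

1. *$M_\varphi$ is a ring homomorphism $\mathcal H^{(y)}\to\mathcal H^{(z)}$ if and only if $\varphi$ is a genus of $\mathcal H^{(y)}$ and $\varphi(\alpha_i)=z_i-y_i$ for all $i$. It is then an isomorphism. In particular, the automorphisms of $\mathcal H$ in the commutant correspond bijectively to the genera of $\mathcal O$.*
2. *$M_\varphi$ is a derivation of $\mathcal H$ if and only if $\varphi$ vanishes on $k+\mathfrak m^2+J$.*
3. *$M_\varphi$ commutes with multiplication by every $\alpha_i$ in $\mathcal H$ if and only if $\varphi(J)=0$.*

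In degree $-1$, part (2) says that $\sum c_jm_j$ is a derivation exactly when $\sum_j a_{ji}c_j=0$ for all $i$. This is [GGK, Theorem 3] together with its converse, in every type.

Let $\mathfrak g_d$ be the space of derivations of degree $-d$ in the commutant, and let $\mathfrak g=\bigoplus_{d\ge1}\mathfrak g_d$. The derivations in the commutant form $\prod_d\mathfrak g_d$. Over $\mathbb Q$, the automorphisms in the commutant are their exponentials, since these automorphisms are unitriangular.

**Theorem B.** *Let $k$ be a field. Put*
$$\mathcal B=\{M_\varphi:\varphi(J)=0\},\qquad \mathcal N=\Big\{\sum_w r_w\partial_w: r_w\in R\Big\},$$
*where infinite sums are allowed.*

1. *$\mathcal B$ and $\mathcal N$ are each other's commutants.*
2. *If $k=\mathbb Q$, the operators commuting with $\mathfrak g$ form $\mathcal N$, and the joint kernel of $\mathfrak g$ is $R$.*
3. *Let $k=\mathbb Q$, and let $A$ be indecomposable and either indefinite or of infinite size. Then $M_\varphi$ is a differential operator of order at most $n$ if and only if $\varphi(J+\mathfrak m^{n+1})=0$. If each $\mathcal O_d$ is finite-dimensional, the homogeneous differential operators in the commutant span the enveloping algebra $U(\mathfrak g)$.*

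Here "order at most $n$" means that all $(n+1)$-fold commutators with multiplication operators vanish. Part (3) needs some hypothesis, since in finite type every operator is a differential operator. It makes no claim about affine matrices of finite size.

**Theorem C.** *Let $k=\mathbb Q$ and let $I$ be finite. Then*
$$H_p(\mathfrak g;\mathbb Q)_d\cong H^p(W;R_d)^*\qquad\text{for all }p,d.$$
*So a minimal presentation of $\mathfrak g$ has $\dim H^1(W;R_d)$ generators and $\dim H^2(W;R_d)$ relations in degree $d$. If $W$ is virtually free, then $\mathfrak g$ is a free Lie algebra.*

**Theorem D.** *Let $k=\mathbb Q$, let $A$ be indecomposable, and write $W(t)=\sum_w t^{\ell(w)}$.*

| Type | The Lie algebra $\mathfrak g$ |
|---|---|
| finite | $0$ |
| affine, twisted or not | abelian, with basis in degrees the exponents of the finite Weyl group |
| indefinite, $I$ finite | $\prod_d(1-t^d)^{-\dim\mathfrak g_d}=W(t)(1-t)^{\operatorname{rank}A}(1-t^2)^{-\sigma}$ |
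| $A_{\mathbb Z_+}$ | $\mathbb Q\nabla$ |
| $A_{\mathbb Z}$ | basis $\nabla,\rho_1=\xi,\rho_2,\dots$, with $[\rho_d,\rho_e]=0$ and $[\rho_d,\nabla]=d\rho_{d+1}$ |
| $B_\infty,C_\infty,D_\infty$ | abelian, with one basis element in each odd degree |

*Here $\sigma=1$ if $A$ is symmetrizable and $\sigma=0$ otherwise.*

For example, every homogeneous differential operator on back stable functions that commutes with the $\partial_i$ is a noncommutative polynomial in $\nabla$ and $\xi$. For the Feingold–Frenkel hyperbolic matrix, $\mathfrak g$ is free, with as many generators in degree $d$ as the dimension of the space of cusp forms of weight $2d+2$ (§7).

The last theorem answers the questions raised around [GGK, Theorem 7].

**Theorem E.**

1. *Let $k\supset\mathbb Q$ and $\kappa\in k^I$, and put $z_i=\sum_ja_{ji}\kappa_j$. The functional*
$$\gamma_\kappa(S_w)=\frac1{\ell(w)!}\sum_{(i_1,\dots,i_\ell)\text{ reduced for }w}\kappa_{i_1}\cdots\kappa_{i_\ell}$$
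*is a genus if and only if $\kappa_iz_i=0$ for all $i$. In that case $\exp(\sum\kappa_im_i)$ is a ring isomorphism $\mathcal H\to\mathcal H^{(z)}$ whose composite with $\varepsilon$ is $\gamma_\kappa$.*
2. *In type $A_{\mathbb Z}$, let $k=\mathbb Q(q)[a,b]$ and $\kappa_i=aq^i+b$. Let $\operatorname{comaj}$ be the sum of the positions of the ascents of a word. Then*
$$\operatorname{Exp}_q=\sum_{n\ge0}\frac1{[n]_q!}\sum_{i_1,\dots,i_n}q^{\operatorname{comaj}(i_1,\dots,i_n)}\kappa_{i_1}\cdots\kappa_{i_n}\,m_{i_n}\cdots m_{i_1}$$
*is a ring isomorphism $\mathcal H\to\mathcal H^{(z)}$, where $z_i=-a(1-q)^2q^{i-1}$. The composite $\varepsilon\operatorname{Exp}_q$ is the q-Klyachko genus $\gamma_q$.*
3. *The deformation is unavoidable. Suppose $T$ is a $k$-algebra endomorphism of $\mathcal H$ with $\varepsilon T=\gamma_q$. Then there is no index $i$ and no linear operator $L$ of degree $-1$ with $T\partial_i=LT$.*

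Part (3) excludes commutation with the $\partial_i$, and also commutation up to powers of $q$ or shifts of the index. Without any compatibility requirement the question is trivial: $\mathcal H$ is a polynomial ring, so translating its generators realizes any genus.

**Credit.** In finite type, the "if" direction of A(1) is closely related to the Hopf algebroid of Lanini, Xiong and Zainoulline [LXZ], which builds on [KK]. For invertible $A$ over $\mathbb Q$, our $\mathcal O$ is the Hopf algebra $\mathcal H/(\mathcal H_1)$ above. In that case the series in Theorem D is the known one; what is new is that it counts derivations, and the presentation in Theorem C. Lemma 3 is a standard Milnor–Moore argument [MM]. The resolution in §6 is an algebraic counterpart of Kitchloo's decomposition of classifying spaces [Ki]. Exponentials and q-exponentials in the nil-Coxeter algebra go back to Fomin and Stanley [FS].

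## 2. The deformed rings

First let $I$ be finite. Let $W$ act on $\mathbb Z[b_i:i\in I]$ by $s_ib_j=b_j-a_{ij}b_i$. We use the Kostant–Kumar description of equivariant cohomology ([KK], [Ku, Chapter 11]).

The equivariant Schubert classes are functions $S_w:W\to\mathbb Z[b]$, homogeneous of degree $\ell(w)$, with $S_e=1$ and $S_w(e)=0$ for $w\ne e$. They form a $\mathbb Z[b]$-basis of a ring under pointwise multiplication, and
$$(\partial_if)(v)=\frac{f(vs_i)-f(v)}{v(b_i)},\qquad \alpha_i(v)=b_i-v(b_i).$$
The structure constants do not change when the diagram is enlarged.

Define $\mathcal H^{(z)}$ by the specialization $b_i\mapsto-z_i$. Then $\varepsilon$ is a genus of $\mathcal H^{(z)}$. Right translation of functions gives an action of $W$ by ring automorphisms, with $s_i=1-(\alpha_i+z_i)\partial_i$. The displayed formulas also give, in $\mathcal H^{(z)}$,
$$\partial_i(fg)=(\partial_if)g+f(\partial_ig)-(\alpha_i+z_i)(\partial_if)(\partial_ig).\tag{1}$$
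In particular,
$$\partial_if=1\quad\Longrightarrow\quad 2f-\partial_i(f^2)=\alpha_i+z_i.\tag{2}$$

For infinite $I$, use the structure constants of large finite subdiagrams. Each product $S_uS_v$ is then a finite sum. Indeed, if $S_w$ occurs in it, then $\ell(w)\le\ell(u)+\ell(v)$, and by (1) every right descent of $w$ is a right descent of $u$ or $v$. Every connected component of the support of $w$ contains a right descent, so local finiteness leaves finitely many $w$. All the statements above therefore carry over.

We will repeatedly use the following evident fact:
$$\varepsilon f=0\text{ and }\partial_if=0\text{ for all }i\quad\Longrightarrow\quad f=0.\tag{3}$$
It gives [GGK, Theorem 2] over any $k$. Each $M_\varphi$ commutes with the $\partial_i$. If $C$ does too, then $C-M_{\varepsilon C}$ vanishes, by (3) and induction on degree.

## 3. Proof of Theorem A

Write $M=M_\varphi$. Let $L_j$ be multiplication by $\alpha_j+y_j$ in $\mathcal H^{(y)}$, and let $L'_j$ be multiplication by $\alpha_j+z_j$ in $\mathcal H^{(z)}$.

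**Lemma 1.** *$ML_j=L_j'M$ for all $j$ if and only if $\varphi L_j=z_j\varphi$ for all $j$.*

*Proof.* Put $E_j=ML_j-L'_jM$. Then $\varepsilon E_j=\varphi L_j-z_j\varphi$, which proves necessity.

Since $\partial_i\alpha_j=a_{ij}$, rule (1) gives
$$\partial_iL_j=a_{ij}+(L_j-a_{ij}L_i)\partial_i,$$
and likewise for $L'$. Therefore
$$\partial_iE_j=(E_j-a_{ij}E_i)\partial_i .$$
If every $\varepsilon E_j$ vanishes, then (3) and induction on $\deg f$ give $E_jf=0$ for all $j$. ∎

*Part (1).* Suppose $M$ is a ring homomorphism. Then $\varphi=\varepsilon M$ is a genus. We have $\partial_i\omega_i=1$ and $\partial_iM\omega_i=1$. Applying (2) in both rings gives $M(\alpha_i+y_i)=\alpha_i+z_i$. Now apply $\varepsilon$.

Conversely, let $\varphi$ be a genus with $\varphi(\alpha_i+y_i)=z_i$. By Lemma 1, $ML_i=L_i'M$. Set
$$B(f,g)=M(f\cdot_yg)-Mf\cdot_zMg.$$
Then $\varepsilon B=0$, and (1) gives
$$\partial_iB(f,g)=B(\partial_if,g)+B(f,\partial_ig)-L_i'B(\partial_if,\partial_ig).$$
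By (3) and induction on $\deg f+\deg g$, we get $B=0$. Finally, $\varphi(1)=1$ makes $M$ unital and unitriangular, hence bijective.

*Part (2).* Work over $k[\eta]/(\eta^2)$. The operator $M_\varphi$ is a derivation exactly when $1+\eta M_\varphi=M_{\varepsilon+\eta\varphi}$ is a ring endomorphism. By part (1), this holds exactly when $\varepsilon+\eta\varphi$ is a genus killing every $\alpha_i$. That means $\varphi$ kills $1$, $\mathfrak m^2$ and the $\alpha_i$, and these span $k+\mathfrak m^2+J$.

*Part (3).* This is Lemma 1 with $y=z=0$. ∎

Theorem A also decides Schubert positivity, the second property of $\nabla$ that motivates [GGK].

**Corollary 2.** *Let $k=\mathbb R$. The derivations in the commutant with nonnegative matrix in the Schubert basis are the $\sum c_jm_j$ with $c\ge0$ and $A^{\mathsf T}c=0$.*

*Suppose $I$ is finite and $A$ is indecomposable. Then a nonzero such derivation exists if and only if $A$ is affine. The same holds for a nonidentity nonnegative automorphism in the commutant.*

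*Proof.* The operator $M_\varphi$ is nonnegative exactly when all $\varphi(S_w)\ge0$. If $ws_i<w$, Chevalley's formula then gives
$$0\le\varphi(S_w)\le\varphi(\omega_iS_{ws_i}).$$
For a derivation this forces $\varphi(S_w)=0$ when $\ell(w)\ge2$. For an automorphism it forces $\varphi=\varepsilon$ unless $c=(\varphi(\omega_j))_j$ is nonzero, and Theorem A gives $A^{\mathsf T}c=0$.

A nonzero solution $c\ge0$ of $A^{\mathsf T}c=0$ exists exactly in affine type [Ka1, Theorem 4.3]. In that case take $\sum c_jm_j$ and its exponential. ∎

## 4. The double commutant

Let $k$ be a field, let $\pi:\mathcal H\to\mathcal O$ be the projection, and put $\mathfrak n=\pi(\mathfrak m)$.

Apply Theorem A(1) with coefficient ring $\mathcal O$ to the $\mathcal O$-linear extension of $\pi$. It shows that
$$\delta=(\pi\otimes1)\Delta:\mathcal H\to\mathcal O\otimes\mathcal H$$
is a ring homomorphism. Also $\delta(\alpha_i)=1\otimes\alpha_i$. Hence $\Delta$ descends to $\mathcal O$ and makes it a connected graded commutative Hopf algebra, with coaction $\delta$ on $\mathcal H$. The elements of $\mathcal B$ are the operators $(\varphi\otimes1)\delta$ for $\varphi\in\mathcal O^*$.

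**Lemma 3.** *We have $R=\{f:\delta f=1\otimes f\}$. There is a graded $R$-linear retraction $p:\mathcal H\to R$ such that*
$$\Theta=(1\otimes p)\delta:\mathcal H\to\mathcal O\otimes R$$
*is an isomorphism of graded $R$-modules and $\mathcal O$-comodules.*

*Proof.* Let $R'=\{f:\delta f=1\otimes f\}$, which contains $R$. Choose a graded linear section $x\mapsto\tilde x$ of $\pi$, and consider
$$\mu:\mathcal O\otimes R'\to\mathcal H,\qquad x\otimes r\mapsto\tilde xr.$$
Since $J=\sum\alpha_i\mathcal H$, induction on degree shows that $\mu$ already maps $\mathcal O\otimes R$ onto $\mathcal H$.

For $x\in\mathcal O_d$ and $r\in R'$ we have
$$\delta(\tilde xr)\in x\otimes r+\mathcal O_{<d}\otimes\mathcal H.\tag{4}$$
Looking at the top degree in the first factor shows that $\mu$ is injective. Thus $R'=R$ and $\mu$ is bijective.

Define $p(\tilde xr)=\varepsilon(x)r$. Then $\Theta$ is $R$-linear, and it is a comodule map by coassociativity. By (4), $\Theta\mu$ is unitriangular, so $\Theta$ is bijective. ∎

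*Proof of B(1).* By A(3), the commutant of $\mathcal N$ is $\mathcal B$.

Conversely, let $T$ commute with $\mathcal B$. We have $\partial_uS_u=1$, and $\partial_wS_u=0$ for every other $w$ with $\ell(w)\ge\ell(u)$. Define elements of $R$ recursively by the finite sums
$$r_u=pT(S_u)-\sum_{\ell(w)<\ell(u)}r_w\,p(\partial_wS_u).$$
Then $T'=T-\sum r_w\partial_w$ commutes with $\mathcal B$, and $pT'=0$. For every $\varphi\in\mathcal O^*$,
$$(\varphi\otimes1)\Theta T'=pM_\varphi T'=pT'M_\varphi=0.$$
So $T'=0$. ∎

From here through §7, take $k=\mathbb Q$. We use two standard theorems [MM] on a connected graded commutative Hopf algebra over $\mathbb Q$. First, it is a polynomial ring on homogeneous generators. Second, if its graded pieces are finite-dimensional, its graded dual is the enveloping algebra of the primitive elements of that dual.

By A(2),
$$\mathfrak g_d\cong(\mathfrak n/\mathfrak n^2)_d^*.\tag{5}$$
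So when the $\mathcal O_d$ are finite-dimensional, the homogeneous elements of $\mathcal B$ span $U(\mathfrak g)$. For finite $I$, Lemma 3 gives the identity of Hilbert series
$$\prod_d(1-t^d)^{-\dim\mathfrak g_d}=\mathcal O(t)=W(t)/R(t).\tag{6}$$

*Proof of B(2).* Let $D_1,\dots,D_n\in\mathfrak g$. The functional $\varepsilon D_1\cdots D_n$ factors through $\mathcal O$ and kills $\mathfrak n^{n+1}$. On a product $x_1\cdots x_n$ of elements of $\mathfrak n$, its value is the permanent of the matrix $(\varepsilon D_i(x_j))$.

In characteristic zero these permanents separate the points of $\operatorname{Sym}^n(\mathfrak n/\mathfrak n^2)=\mathfrak n^n/\mathfrak n^{n+1}$. Hence the functionals $\varepsilon D_1\cdots D_n$, for $n\ge0$, separate the points of $\mathcal O$.

Pair these functionals with the first tensor factor. If $T$ commutes with $\mathfrak g$, we obtain $\delta T=(1\otimes T)\delta$, so $T$ commutes with $\mathcal B$ and lies in $\mathcal N$. If $\mathfrak gf=0$, we obtain $\delta f=1\otimes f$, so $f\in R$. The converses are immediate. ∎

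## 5. The ring R and differential operators

Let $A$ be indecomposable, and let $E\subset\mathcal H_1$ be the span of the $\alpha_i$. Let $N$ be the kernel of $\operatorname{Sym}E\to R$. Let $N_0\subset\operatorname{Sym}E$ be the ideal generated by the homogeneous $W$-invariants of positive degree.

**Lemma 4.** *If $N_0$ has a graded $W$-stable complement $C$ in $\operatorname{Sym}E$, then $N=N_0$.*

*Proof.* On $\operatorname{Sym}E$ define $\partial_i=(1-s_i)/\alpha_i$. The map to $\mathcal H$ intertwines the two operators $\partial_i$, because they agree on $E$ and both satisfy (1). So $\partial_iN\subset N$, and $N_0\subset N$ by (3).

If $N\neq N_0$, choose a nonzero homogeneous $f\in N\cap C$ of least degree. This degree is positive. By minimality $\partial_if\in N_0$, so
$$f-s_if=\alpha_i\partial_if\in N_0\cap C=0.$$
Thus $f$ is invariant, and so lies in $N_0$. This is a contradiction. ∎

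**Proposition 5.**

1. *In finite or affine type, $R$ is the coinvariant algebra of the finite Weyl group $W_0$.*
2. *In indefinite type with $I$ finite, $R=\operatorname{Sym}E$ if $A$ is not symmetrizable. Otherwise $R=\operatorname{Sym}E/(\psi)$ for a nondegenerate quadratic form $\psi$.*
3. *If $I$ is infinite, then $R=\operatorname{Sym}E$.*

*In cases (2) and (3), every $\alpha_i$ is a non-zero-divisor in $\mathcal H$.*

*Proof.* (1) In affine type, $E$ is the rational root space modulo the null root. We have $W=W_0\ltimes\Lambda$, where the lattice $\Lambda$ acts trivially on $E$ and $E$ is the reflection representation of $W_0$ [Ka1, Chapter 6]. So in both types $W$ acts through the finite group $W_0$, and Lemma 4 applies by Maschke's theorem.

(2) The main theorem of Zhao and Jin [ZJ] states that $(\operatorname{Sym}\mathcal H_1)^W$ is $\mathbb Q$ if $A$ is not symmetrizable. If $A$ is symmetrizable, it is $\mathbb Q[\psi]$, where $\psi$ is the invariant quadratic form.

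The columns of the Gram matrix of $\psi$ are nonzero multiples of the columns of $A$. Hence $\psi$ is a nondegenerate element of $\operatorname{Sym}^2E$. The harmonic polynomials are a $W$-stable complement to $(\psi)$, so Lemma 4 applies.

(3) Suppose $f\neq0$ is a homogeneous invariant of positive degree. The smallest subspace $V\subset E$ with $f\in\operatorname{Sym}V$ is nonzero, finite-dimensional and $W$-stable. Take $0\ne\lambda\in V$ and $i$ with $\partial_i\lambda\ne0$. Since $\lambda-s_i\lambda=(\partial_i\lambda)\alpha_i$, we get $\alpha_i\in V$.

Connectedness of the diagram now gives $\alpha_j\in V$ for all $j$. This is impossible, because $\alpha_j$ involves $\omega_j$, while $V$ involves only finitely many $\omega_j$. So $N_0=0$, and Lemma 4 applies.

For the last assertion, $\mathcal H$ is free over $R$ by Lemma 3. So we need only exclude a factorization $\psi=\alpha_i\lambda$ in case (2). Invariance would give $s_i\lambda=-\lambda$, hence $\lambda\in\mathbb Q\alpha_i$ and $\dim E=1$. Two columns of $A$ would then be negatively proportional. This gives a nonzero nonnegative null vector, which an indefinite matrix does not have [Ka1, Theorem 4.3]. ∎

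*Proof of B(3).* Let $M=M_\varphi$ be a differential operator. Fix $i$ and drop it from the notation. As operators,
$$\alpha\partial=1-s,\qquad\partial\alpha=1+s,\qquad s\alpha=-\alpha s.$$
Put $P=[M,\alpha]$. Then $\partial P=[M,\partial\alpha]=Ms-sM$. Multiplying on the left by $\alpha$ gives
$$P=Qs,\qquad\text{where }Q=sPs+\alpha M-\alpha sMs.$$
Both $P$ and $Q$ are differential operators, since $s$ is a ring automorphism.

Consider the commuting maps $\lambda_\pm(X)=\alpha X\pm X\alpha$ on operators. A power of $\lambda_-$ kills both $P$ and $Q$. Since $\lambda_+(Xs)=\lambda_-(X)s$, a power of $\lambda_+$ also kills $P$. So for large $r$,
$$(2\alpha)^rP=(\lambda_++\lambda_-)^rP=0.$$
By Proposition 5, $P=0$. Hence $\varphi(J)=0$ by A(3).

Now assume $\varphi(J)=0$. Because $\delta$ is multiplicative,
$$[\cdots[M_\varphi,f_0],\dots,f_n](g)=(\varphi\otimes1)\Big(\delta g\prod_{j=0}^n(\delta f_j-1\otimes f_j)\Big).$$
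Each factor $\delta f_j-1\otimes f_j$ lies in $\mathfrak n\otimes\mathcal H$. So this expression vanishes if $\varphi(\mathfrak m^{n+1})=0$. Conversely, for $g=1$ and $f_j\in\mathfrak m$, applying $\varepsilon$ to it gives $\varphi(f_0\cdots f_n)$. This proves the criterion.

The final statement follows because the homogeneous elements of $\mathcal B$ span $U(\mathfrak g)$. ∎

## 6. Proof of Theorem C

Let $\mathcal P$ be the poset of subsets $K\subset I$ for which $W_K$ is finite, including $\varnothing$. For a $\mathbb QW$-module $V$, put
$$C^p(V)=\bigoplus_{K_0\subsetneq\dots\subsetneq K_p\text{ in }\mathcal P}V^{W_{K_0}},$$
with the simplicial differential. This is the complex of equivariant $V$-valued cochains on the Davis complex of $W$. The Davis complex is contractible and has finite stabilizers [Da, Chapters 7–8]. Therefore $C^\bullet(V)$ computes $H^\bullet(W;V)$.

**Step 1: $C^\bullet(\mathcal H)$ is a resolution of $\mathbb Q$.** We have $f-s_if=\alpha_i\partial_if$ and $\partial_i(\alpha_i\partial_if)=2\partial_if$. So $s_if=f$ if and only if $\partial_if=0$. Thus $\mathcal H^{W_K}$ is spanned by the $S_w$ whose right descent set $D(w)$ misses $K$. It follows that
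$$C^\bullet(\mathcal H)=\bigoplus_w C^\bullet(|\mathcal P|,|\mathcal P_w|;\mathbb Q)\,S_w,\qquad \mathcal P_w=\{K\in\mathcal P:K\cap D(w)\ne\varnothing\}.$$

The order complex $|\mathcal P|$ is a cone, and $\mathcal P_e$ is empty. For $w\ne e$, the set $D(w)$ is nonempty and lies in $\mathcal P$ [Da, §4.7]. The comparisons $K\supset K\cap D(w)\subset D(w)$ then contract $|\mathcal P_w|$. So only $w=e$ contributes cohomology, and
$$0\to\mathbb Q\to C^0(\mathcal H)\to C^1(\mathcal H)\to\cdots\tag{7}$$
is exact.

**Step 2: dualize.** The Lie algebra $\mathfrak g$ commutes with the $\alpha_i$ and $\partial_i$, hence with $W$. So (7) is a complex of graded $\mathfrak g$-modules.

By Lemma 3, the graded dual of $\mathcal H$ is a free $U(\mathfrak g)$-module. Averaging over $W_K$ shows that $\mathcal H^{W_K}$ is a direct summand of $\mathcal H$ as a $\mathfrak g$-module. Hence the graded dual of (7) is a projective resolution of the trivial module.

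The $\mathfrak g$-coinvariants of this resolution are dual to the $\mathfrak g$-invariants of $C^\bullet(\mathcal H)$. By B(2), these invariants form $C^\bullet(R)$. This proves $H_p(\mathfrak g;\mathbb Q)_d\cong H^p(W;R_d)^*$.

For a positively graded Lie algebra, $H_1$ and $H_2$ count minimal generators and relations. If $W$ is virtually free, then $H^2(W;V)=0$ for every $\mathbb QW$-module $V$, by transfer. So in that case there are no relations. ∎

## 7. Proof of Theorem D

**Finite and affine types.** By Chevalley's theorem, the coinvariant algebra of $W_0$ is the regular representation and has Hilbert series $W_0(t)$ [Hu, Chapter 3]. In finite type, (6) therefore gives $\mathfrak g=0$.

In affine type, let $e_1,\dots,e_l$ be the exponents of $W_0$. Bott's formula [Hu, §8.9] states that
$$W(t)=W_0(t)\prod_{j=1}^l(1-t^{e_j})^{-1}.$$
By (6), $\mathfrak g$ has a basis in degrees $e_1,\dots,e_l$. Since $\Lambda$ acts trivially on $R$,
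$$H^1(W;R)=\operatorname{Hom}_{W_0}(\Lambda\otimes\mathbb Q,R),$$
which has dimension $l$. By Theorem C, $\dim\mathfrak g/[\mathfrak g,\mathfrak g]=l=\dim\mathfrak g$. So $\mathfrak g$ is abelian.

**Indefinite type.** Here $\dim E=\operatorname{rank}A$. Combine (6) with Proposition 5.

**Type $A_{\mathbb Z_+}$.** Here $\mathcal H=\mathbb Q[x_1,x_2,\dots]$ and $\alpha_i=x_i-x_{i+1}$. So $\mathcal O=\mathbb Q[x]$, and (5) gives $\mathfrak g=\mathbb Q\nabla$.

**Type $A_{\mathbb Z}$.** By [LLS],
$$\mathcal H=\mathbb Q[p_1,p_2,\dots]\otimes\mathbb Q[x_i:i\in\mathbb Z],\qquad p_d=\sum_{i\le0}x_i^d,$$
with $\omega_0=p_1$ and $\omega_i-\omega_{i-1}=x_i$. So $\alpha_i=x_i-x_{i+1}$ and $\mathcal O=\mathbb Q[x,p_1,p_2,\dots]$.

Define derivations by $\rho_d=d\,\partial/\partial p_d$ and
$$\nabla x_i=1,\qquad \nabla p_1=0,\qquad\nabla p_d=d\,p_{d-1}\quad(d\ge2).$$
Only $s_0$ moves $p_d$, and $s_0p_d=p_d-x_0^d+x_1^d$. Checking on generators shows that these derivations commute with every $s_i$. They also kill every $\alpha_i$, so they commute with the $\partial_i$.

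By (5) they form a basis of $\mathfrak g$. The stated brackets follow by evaluation on generators. Finally, $\nabla\omega_i=i$ and $\rho_1\omega_i=1$, so $\nabla=\sum i\,m_i$ and $\rho_1=\xi$.

**Types $B_\infty,C_\infty,D_\infty$.** Billey and Haiman [BH] identify $\mathcal H$ with $\mathbb Q[p_1,p_3,\dots]\otimes\mathbb Q[x_1,x_2,\dots]$. There the $\partial_i$ are divided differences whose denominators span the linear forms in the $x_j$. By (2), these denominators are the $\alpha_i$.

So $\mathcal O=\mathbb Q[p_1,p_3,\dots]$, and (5) gives the dimensions. A bracket of two basis elements has even degree, and therefore vanishes. ∎

**Example.** Take the Feingold–Frenkel matrix
$$A=\begin{pmatrix}2&-2&0\\-2&2&-1\\0&-1&2\end{pmatrix}.$$
Its Weyl group is $PGL_2(\mathbb Z)$ [FF], which is virtually free. So $\mathfrak g$ is free by Theorem C. Steinberg's formula [Da, Chapter 17] gives
$$\frac1{W(t)}=1-\frac{3t}{1+t}+\frac{t^2}{(1+t)^2}+\frac{t^3}{(1+t)(1+t+t^2)}=\frac{1-t^2-t^3}{(1+t)^2(1+t+t^2)}.$$
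Since $U(\mathfrak g)$ is a tensor algebra with Hilbert series $\mathcal O(t)$, its generators have series
$$1-\frac1{\mathcal O(t)}=1-\frac{1-t^2-t^3}{(1-t^2)(1-t^3)}=\frac{t^5}{(1-t^2)(1-t^3)}.$$

The cusp forms for $SL_2(\mathbb Z)$ are a free module, on one generator of weight $12$, over a polynomial ring with generators of weights $4$ and $6$. So the coefficient of $t^d$ is the dimension of the space of cusp forms of weight $2d+2$. The first derivation has degree $-5$, so a criterion in degree $-1$ detects none of this infinite-dimensional Lie algebra.

## 8. Proof of Theorem E

*Part (1).* By (1) and (3),
$$\omega_i^2=-\sum_{j\ne i}a_{ji}S_{s_js_i}\quad\text{in }\mathcal H.$$
If $\gamma_\kappa$ is a genus, then $\kappa_i^2=-\frac12\sum_{j\ne i}a_{ji}\kappa_j\kappa_i$. This says $\kappa_iz_i=0$.

Conversely, assume $\kappa_iz_i=0$ for all $i$. Put $\chi=\sum\kappa_i\,\varepsilon\partial_i$ and $X=M_\chi=\sum\kappa_im_i$. Let $\mu_t$ be the product of $\mathcal H^{(tz)}$ over $k[t]$. By (1),
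$$\chi\mu_t(f,g)=\chi(f)\varepsilon(g)+\varepsilon(f)\chi(g)-t\sum_i\kappa_iz_i\,\varepsilon(\partial_if)\,\varepsilon(\partial_ig).$$
The last sum vanishes. So, with $\eta^2=0$, the functional $\varepsilon+\eta\chi$ is a genus of $\mathcal H^{(tz)}$. It sends $\alpha_i$ to $\eta z_i$.

By A(1), $1+\eta X$ is a ring homomorphism $\mathcal H^{(tz)}\to\mathcal H^{((t+\eta)z)}$. Taking the coefficient of $\eta$ gives
$$X\mu_t(f,g)=\mu_t(Xf,g)+\mu_t(f,Xg)+\tfrac{d\mu_t}{dt}(f,g).$$
Hence the polynomial $G(t)=\mu_t(e^{tX}f,e^{tX}g)$ satisfies $G'=XG$ and $G(0)=fg$. So $G(t)=e^{tX}(fg)$.

At $t=1$ this says that the bijection $e^X:\mathcal H\to\mathcal H^{(z)}$ is multiplicative. Expanding the exponential gives $\varepsilon e^X=\gamma_\kappa$, which is therefore a genus.

Thus Klyachko's quadratic relations are exactly the condition that $X$ generate a flow through the family of equivariant products. The flow stays at $\mathcal H$ precisely when $z=0$. In type $A_{\mathbb Z}$ this means $\kappa_i=ai+b$, which explains [GGK, Theorem 7].

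*Part (2).* By [NT, §3.4], as stated in [GGK, §4], the functional
$$\gamma_q(S_w)=\frac1{[\ell(w)]_q!}\sum_{Q\text{ reduced for }w}q^{\operatorname{comaj}Q}\prod_{i\in Q}(aq^i+b)$$
is a genus of $\mathcal H$. By definition, $\operatorname{Exp}_q=M_{\gamma_q}$. Moreover,
$$\gamma_q(\alpha_i)=2\kappa_i-\kappa_{i-1}-\kappa_{i+1}=-a(1-q)^2q^{i-1}.$$
Now apply A(1).

*Part (3).* Suppose $T\partial_i=LT$, and put $f=T\omega_i$. Then $Lf=T1=1$, so the degree-one part $f_1$ of $f$ satisfies $Lf_1=1$. By (2), $T\alpha_i=2f-L(f^2)$. The degree-one part of $f^2$ is $2\varepsilon(f)f_1$. Therefore
$$\varepsilon T\alpha_i=2\varepsilon(f)-2\varepsilon(f)=0,$$
which contradicts $\gamma_q(\alpha_i)\ne0$. ∎

To see the classical limit, reparametrize so that $\kappa_i=a'[i]_q+b'$. Then $z_i=a'(1-q)q^{i-1}$. At $q=1$ the deformation disappears, and $\operatorname{Exp}_q$ becomes the automorphism $e^{a'\nabla+b'\xi}$ of [GGK].
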